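\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of $\ell_0$ Isoperimetry for Cubes and Measurable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fernandez's theorem that the $\ell_0$
isoperimetric coefficient $\psi_\cube$ of an axis-aligned cube in $\R^n$ has
order $n^{-1/2}$. An induction on the dimension, which uses only Fubini's
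theorem and the inequality $4xy\le(x+y)^2$, shows that
$\psi_\cube\ge\sqrt{2/n}$. We also simplify and sharpen his upper bound for
general sets: tiling space with small copies of the cube shows that
$\psi_K\le\psi_\cube$ for every measurable set $K$ of finite positive volume.
Cubes are therefore exact maximizers of the coefficient.
\end{abstract}

\section{Introduction}

A standard way to draw a nearly uniform point from a convex body
$K\subseteq\R^n$ is to run a Markov chain on $K$. One of the simplest choices is
Coordinate Hit-and-Run (CHAR), which at each step resamples a single randomly
chosen coordinate. Polynomial bounds on its mixing time were first proved from a
warm start by Laddha and Vempala \cite{LV} and by Narayanan and Srivastava
\cite{NS}, and then from a cold start by Narayanan, Rajaraman and Srivastava
\cite{NRS}.

Call two sets \emph{axis-disjoint} if no line parallel to a coordinate axis
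meets both. CHAR cannot move between such sets in one step, so two large
axis-disjoint sets that nearly fill $K$ form a bottleneck. The following
quantity measures the worst bottleneck of this kind.

\begin{definition}\label{def:psi}
Let $n\ge2$ and let $K\subseteq\R^n$ be measurable with $0<\vol(K)<\infty$. Its
\emph{$\ell_0$ isoperimetric coefficient} is
\[
\psi_K:=\inf_{A,B}\frac{\vol(K\setminus(A\cup B))}{\min\{\vol(A),\vol(B)\}},
\]
where $A,B$ range over axis-disjoint measurable subsets of $K$ of positive
volume.
\end{definition}

The analyses in \cite{LV,NRS} cut $K$ into axis-aligned cubes and use the bound
$\psi_\cube=\Omega(1/n)$ of \cite{LV} on each such cube $\cube$. Laddha and
Vempala asked for the true order of $\psi_\cube$, and Fernandez \cite{F23}
found it:
\begin{quote}
Axis-aligned cubes satisfy $\psi_\cube=\Theta(n^{-1/2})$. Moreover, every
measurable $K$ of finite positive volume satisfies $\psi_K=O(n^{-1/2})$, and so
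$\psi_K\le q\,\psi_\cube$ for an absolute constant $q$.
\end{quote}
This saved a factor of $n$ in the mixing bounds of \cite{LV,NRS}. Better mixing
bounds have since been obtained by other methods \cite{F26,KV}. Our subject is
the isoperimetric theorem itself, which we prove in the following explicit form.

\begin{theorem}\label{thm:cube}
For every $n\ge2$ and every axis-aligned cube $\cube\subseteq\R^n$,
\[
\sqrt{\frac2n}\le\psi_\cube\le\frac4{\sqrt n}.
\]
\end{theorem}

The difficulty lies in the lower bound. The proof in \cite{F23} compresses the
two sets towards opposite corners, approximates one of them by a union of grid
boxes, applies Harper's isoperimetric theorem for Hamming graphs \cite{Harper}
to pass to weighted Hamming balls, and concludes with estimates for binomial
tails. We need none of these steps. We slice the cube and compare the product
$\vol(A)\vol(B)$ with the average of the same product over the slices. The loss
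is only \emph{quadratic} in the volume left uncovered by $A$ and $B$, and the
theorem follows by induction.

Boundary estimates of order $n^{-1/2}$ in product spaces have a long history.
They go back to Margulis \cite{Margulis} and to Ahlswede, G\'acs and K\"orner
\cite{AGK}, who treat finite alphabets with constants depending on the marginal
distribution. The plan of obtaining a square root by induction over slices is
borrowed from Talagrand \cite{Talagrand} and from Bobkov and G\"otze \cite{BG}.
Tensorization of functional inequalities for discrete gradients also gives
bounds of order $n^{-1/2}$ for products of finite Markov chains (see Houdr\'e
and Tetali \cite{HT} and Montenegro \cite{Montenegro}). Applied to complete
graphs, it offers another route to a discrete version of the lower bound. Our
contribution is an inductive step, inequality \eqref{eq:step} below, that works
directly with the volumes of the two sets. It needs no functional inequality
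and no discretization.

For general sets we show that the constant $q$ may be taken to be $1$.

\begin{theorem}\label{thm:meas}
Let $n\ge2$. Every measurable $K\subseteq\R^n$ with $0<\vol(K)<\infty$
satisfies
\[
\psi_K\le\psi_\cube\le\frac4{\sqrt n}.
\]
\end{theorem}

In \cite{F23} the bound $\psi_K=O(n^{-1/2})$ comes from a random partition of
the orthants, a variance estimate that uses the Berry--Esseen inequality, and a
separate argument in low dimensions. Here we just repeat a pair of axis-disjoint
subsets of the cube periodically and let the period tend to zero.

The rest of the paper is arranged as follows. Section~\ref{sec:prelim} fixes
notation. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and lower
bounds of Theorem~\ref{thm:cube}, and Section~\ref{sec:general} proves
Theorem~\ref{thm:meas}. The proofs rely on nothing beyond basic measure theory.

\section{Preliminaries}\label{sec:prelim}

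We write $Q_n:=[0,1]^n$, and $\vol$ for Lebesgue measure in the relevant
dimension. Translations and dilations preserve axis-disjointness and ratios of
volumes, so $\psi_\cube=\psi_{Q_n}$ for every axis-aligned cube
$\cube\subseteq\R^n$. We use axis-disjointness in the following equivalent form.

\begin{definition}
Two subsets $A,B$ of a Cartesian product are \emph{axis-disjoint} if every
$x\in A$ and every $y\in B$ differ in at least two coordinates.
\end{definition}

In particular, axis-disjoint sets are disjoint. As in \cite{F23}, measurable
means Borel, so every slice of a measurable set is measurable. Allowing Lebesgue
measurable sets would change nothing, since each contains a Borel set of the
same volume and axis-disjointness passes to subsets.

\section{Upper bound on \texorpdfstring{$\psi_\cube$}{the cube coefficient}}
\label{sec:ub}

We use the majority construction of \cite{F23}, restricted to an even number of
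coordinates.

\begin{lemma}\label{lem:ub}
If $n\ge2$ then $\psi_\cube\le4/\sqrt n$.
\end{lemma}

\begin{proof}
Put $k:=\lfloor n/2\rfloor$ and $N(x):=\#\{i\le2k: x_i>1/2\}$ for $x\in Q_n$.
Changing one coordinate changes $N$ by at most $1$, so $A:=\{N<k\}$ and
$B:=\{N>k\}$ are axis-disjoint. The rest of the cube has volume
$c=\binom{2k}{k}4^{-k}$, and
\[
c=\prod_{j=1}^k\frac{2j-1}{2j}\le\frac12,
\qquad
nc^2\le(2k+1)c^2=\prod_{j=1}^k\frac{(2j-1)(2j+1)}{(2j)^2}\le1.
\]
By symmetry $\vol(A)=\vol(B)=(1-c)/2\ge1/4$. Hence
$\psi_\cube\le4c\le4/\sqrt n$.
\end{proof}

\section{Lower bound on \texorpdfstring{$\psi_\cube$}{the cube coefficient}}
\label{sec:lb}

\subsection{Proof strategy}

The minimum in Definition~\ref{def:psi} behaves badly under slicing, because the
smaller of the two sets can change from slice to slice. We therefore bound the
product of the two volumes instead.

\begin{lemma}\label{lem:product}
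Let $n\ge1$, let $A,B\subseteq Q_n$ be axis-disjoint measurable sets of volumes
$a,b\ge0$, and put $c:=1-a-b$. Then
\begin{equation}\label{eq:product}
4ab+c\le\sqrt{2n}\,c.
\end{equation}
\end{lemma}

The term $c$ on the left is there only to give a clean constant in the theorem,
which follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The upper bound is Lemma~\ref{lem:ub}. For the lower bound, take $A,B$ as in
Lemma~\ref{lem:product}, labelled so that $a\le b$. Then $a\le1/2$, and
\[
2a=2a(a+b)+2ac\le4ab+c\le\sqrt{2n}\,c.
\]
Thus $c\ge\sqrt{2/n}\,\min\{a,b\}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:product}: Slicing}

\begin{proof}
We use induction on $n$. If $n=1$ then $A$ or $B$ is empty, so $ab=0$ and
\eqref{eq:product} holds. Let $n\ge2$. Since $4ab+c\le(a+b)^2+c\le1$, we may
assume that $c\le1/\sqrt{2n}$.

For $t\in[0,1]$ let $A_t:=\{x\in Q_{n-1}:(x,t)\in A\}$, and define $B_t$ in the
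same way. Let $a_t,b_t$ be the volumes of these slices and put
$c_t:=1-a_t-b_t$. By Fubini's theorem, $a_t,b_t,c_t$ have integrals $a,b,c$ over
$[0,1]$.

For all $s,t\in[0,1]$ the sets $A_s$ and $B_t$ are disjoint, because $(x,s)$ and
$(x,t)$ differ in at most one coordinate. Hence $a_s+b_t\le1$. With
$\alpha:=\sup_s a_s$ and $\beta:=1-\alpha$, this gives $a_t\le\alpha$ and
$b_t\le\beta$ for every $t$. Therefore
\begin{equation}\label{eq:step}
\begin{aligned}
ab-\int_0^1a_tb_t\,dt
&=(\alpha-a)(\beta-b)-\int_0^1(\alpha-a_t)(\beta-b_t)\,dt\\
&\le(\alpha-a)(\beta-b)\le\frac{c^2}4.
\end{aligned}
\end{equation}
The equality follows by expanding the products, and the last inequality holds
because $(\alpha-a)+(\beta-b)=c$.

For each $t$ the slices $A_t,B_t$ are axis-disjoint in $Q_{n-1}$, so
$4a_tb_t+c_t\le\sqrt{2n-2}\,c_t$ by induction. Integrating over $t$ and using
\eqref{eq:step}, we obtain
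\[
4ab+c\le\bigl(\sqrt{2n-2}+c\bigr)\,c.
\]
This proves \eqref{eq:product}, since
\[
c\le\frac1{\sqrt{2n}}\le\frac{2}{\sqrt{2n}+\sqrt{2n-2}}
=\sqrt{2n}-\sqrt{2n-2}.\qedhere
\]
\end{proof}

\subsection{A generalization of Theorem~\ref{thm:cube}}

Koltchinskii observed (see \cite{F23}) that the theorem for the cube transfers
to products of probability spaces isomorphic to $[0,1]$. Our proof of the lower
bound needs no assumption on the factors.

\begin{corollary}
Let $(\Omega,P)$ be a product of $n\ge2$ arbitrary probability spaces, with the
product $\sigma$-algebra. Any two axis-disjoint events $A,B$ satisfy
\[
P(\Omega\setminus(A\cup B))\ge\sqrt{2/n}\,\min\{P(A),P(B)\}.
\]
If every factor has an event of probability $1/2$, then there are axis-disjoint
events with $P(A)=P(B)\ge1/4$ and $P(\Omega\setminus(A\cup B))\le1/\sqrt n$.
\end{corollary}

\begin{proof}
For the first claim, repeat the two proofs above with $t$ ranging over the last
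factor and $dt$ replaced by its probability measure. For the second, repeat the
proof of Lemma~\ref{lem:ub} with the given events in place of $\{x_i>1/2\}$.
\end{proof}

\section{Upper bound for general sets}\label{sec:general}

For $j\ge1$ define $T_j:\R^n\to Q_n$ by
\[
T_j(x):=(2^jx_1\bmod1,\dots,2^jx_n\bmod1).
\]
For $S\subseteq Q_n$, the set $T_j^{-1}(S)$ is a periodic pattern of small copies
of $S$. Such a pattern occupies the same fraction of every set in the limit.
This is a special case of a classical lemma of Fej\'er \cite{Fejer}, and its
short proof is given in the appendix.

\begin{lemma}\label{lem:fejer}
If $K\subseteq\R^n$ and $S\subseteq Q_n$ are measurable and $\vol(K)<\infty$,
then
\[
\lim_{j\to\infty}\vol\bigl(K\cap T_j^{-1}(S)\bigr)=\vol(K)\vol(S).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Let $A,B\subseteq Q_n$ be axis-disjoint measurable sets of volumes $a,b>0$, and
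put
\[
A^{(j)}:=K\cap T_j^{-1}(A),\qquad B^{(j)}:=K\cap T_j^{-1}(B).
\]
The map $T_j$ acts on each coordinate separately, so if $T_j(x)$ and $T_j(y)$
differ in at least two coordinates then so do $x$ and $y$. Hence $A^{(j)}$ and
$B^{(j)}$ are axis-disjoint. By Lemma~\ref{lem:fejer} their volumes tend to the
positive limits $a\vol(K)$ and $b\vol(K)$. Therefore
\[
\psi_K\le\lim_{j\to\infty}
\frac{\vol(K)-\vol(A^{(j)})-\vol(B^{(j)})}{\min\{\vol(A^{(j)}),\vol(B^{(j)})\}}
=\frac{1-a-b}{\min\{a,b\}}.
\]
Taking the infimum over $A,B$ gives $\psi_K\le\psi_\cube$, and
Lemma~\ref{lem:ub} gives $\psi_\cube\le4/\sqrt n$.
\end{proof}

\section{Closing remarks and future directions}

We have shown that the largest $\ell_0$ isoperimetric coefficient in $\R^n$ is
that of the cube, and that it lies between $\sqrt{2/n}$ and $4/\sqrt n$. The
proofs suggest two questions.

\begin{enumerate}
\item By Stirling's formula, the sets in Lemma~\ref{lem:ub} give
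$\psi_\cube\le(\sqrt{8/\pi}+o(1))\,n^{-1/2}$. Our lower bound is thus
asymptotically within a factor $2/\sqrt\pi<1.13$ of the truth. Unlike Harper's
theorem, however, it says nothing about the shape of the extremal sets. Can
$4ab$ be replaced by another function of $a$ and $b$ so that the same induction
gives the asymptotically sharp constant?

\item Every axis-aligned box attains equality in $\psi_K\le\psi_\cube$, since
rescaling the coordinates separately does not change the coefficient. Which
other convex bodies, if any, attain equality?
\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:fejer}}

\begin{proof}
A dyadic cube of level $j$ is a set $2^{-j}(z+[0,1)^n)$ with $z\in\Z^n$. Fix
$\eps>0$. By regularity of Lebesgue measure, there is a finite union $U$ of
dyadic cubes with $\vol(K\triangle U)<\eps$. For all large $j$, the set $U$ is a
disjoint union of dyadic cubes of level $j$, and $T_j$ maps each of them onto
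$[0,1)^n$ by a dilation and a translation. Hence
$\vol(U\cap T_j^{-1}(S))=\vol(U)\vol(S)$. Replacing $U$ by $K$ changes each side
by less than $\eps$, so
\[
\bigl|\vol(K\cap T_j^{-1}(S))-\vol(K)\vol(S)\bigr|<2\eps
\]
for all large $j$.
\end{proof}

\end{document}
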